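\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\na}{\nabla}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{\bf Infinitely many positive and sign-changing solutions for the
Schr\"odinger-Poisson system without any symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
-\Delta u+V(x)u+\phi u=f(u),\qquad -\Delta\phi=u^2\qquad\text{in }\R^3,
\]
where $V$ is coercive and the growth exponents of $f$ at $+\infty$ and at
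$-\infty$ are arbitrary, possibly different, numbers in $(3,6)$. Under growth
conditions on $\na V$ and $\Delta V$, we prove that there are infinitely many
positive, infinitely many negative and infinitely many sign-changing solutions.
The function $f$ need not be odd, $V$ need not have any symmetry, and the system
contains no small parameter. For positive solutions the thresholds are sharp: if
$V=(1+|x|^2)^{m/2}$ and $f(u)=|u|^{p-2}u$, there are none when $p\le3$, there are
infinitely many when $p>3$ and $m(p-4)<2(p-2)$, and they form a compact set when
$m(p-4)>2(p-2)$.
\end{abstract}

\section{Introduction and main results}

This paper deals with the multiplicity of bound states of the
Schr\"odinger-Poisson system
\begin{equation}\label{SP}
\begin{cases}
-\Delta u+V(x)u+\phi u=f(u)&\text{in }\R^3,\\
-\Delta\phi=u^2&\text{in }\R^3.
\end{cases}
\end{equation}
Its solutions are standing waves of a charged matter field which is held in the
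trap $V$ and repelled by its own electrostatic potential $\phi$; see \cite{BF}.

For constant $V$ and $f(u)=|u|^{p-2}u$, Ruiz \cite{Ru} found that $p=3$ is a
threshold for existence. When $3<p<6$, ground states were obtained in \cite{AP}
and infinitely many radial solutions in \cite{AR}. Positive solutions with
several peaks were constructed by D'Aprile and Wei \cite{DW} and by Ruiz and
Vaira \cite{RV}. They fix the number of peaks and then take a semiclassical
parameter small, so that a given equation receives finitely many solutions.
Infinitely many positive solutions of a single equation were found in
\cite{DPV,LPY} by the method of Wei and Yan \cite{WY}. There the coefficients
are radial and the Poisson term carries a weight which decays at infinity. For
the Schr\"odinger equation without Poisson term, and with a potential having a
finite limit at infinity, radial symmetry was removed or weakened in
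\cite{CPS,AW,DWY,HLWW}.

Sign-changing solutions of \eqref{SP} were obtained in \cite{KS,Ia} in the
radial setting, in \cite{IV} in the semiclassical limit, and in \cite{WZ} by
minimization on the nodal Nehari set. Liu, Wang and Zhang \cite{LWZ} treated
coercive potentials without symmetry and superlinear $f$ of growth between $3$
and $6$, with a condition on $\na V\cdot x$ when the growth is at most $4$. They
proved that there is one sign-changing solution, and that there are infinitely
many if $f$ is odd.

Oddness is essential to their argument, which rests on the genus. How to do
without it is a classical question for superlinear problems. The theory of
perturbation from symmetry \cite{St,BB,BL} gives an answer when the non-odd part
of $f$ is of lower order and the exponent is suitably restricted. It does not
apply to $f(u)=2u_+^3-u_-^3$, and it does not produce positive solutions. To our
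knowledge, it was not known whether \eqref{SP} has infinitely many sign-changing
solutions for such an $f$. Nor was it known whether \eqref{SP} can have
infinitely many positive solutions when $V$ is coercive, even for the harmonic
trap and $f(u)=u^3$. Our purpose is to answer both questions.

Our hypotheses on $f$ are the following.
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R,\R)$ and $f(0)=f'(0)=0$.
\item[$(f_2)$] $tf(t)>0$ for large $|t|$, and there are $p_+,p_-\in(3,6)$ with
$\displaystyle\lim_{t\to\pm\infty}\frac{tf'(t)}{f(t)}=p_\pm-1$.
\end{itemize}
We put $p=\max\{p_+,p_-\}$ and require of the potential:
\begin{itemize}
\item[$(V_0)$] $V\in C(\R^3)$, $\inf V>0$ and $V(x)\to\infty$ as $|x|\to\infty$.
\item[$(V_1)$] $V=P+Q$, where $Q$ is bounded, and is also Lipschitz continuous
if $p\ge4$, while $P\in C^2(\R^3,[1,\infty))$ satisfies
\[
|\na P|\le CP^{\beta},\qquad \Delta P\le CP^{\gamma}
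\qquad\text{for some }\ 0\le\beta<\frac32,\quad 0\le\gamma<\frac2{p-2}.
\]
\end{itemize}
Signs $\si\in\{+,-\}$ are identified with $\pm1$. Let $U_\si\in H^1(\R^3)$ be
the positive radial solution of $-\Delta U+U=U^{p_\si-1}$. For large $\la$, let
$a_\si=a_\si(\la)$ be the largest root of $f(\si a)=\si\la a$, and let
$L=16\log\la$. Since $u$ determines $\phi$, we refer to $u$ as the solution. The
main result is the following.

\begin{theorem}\label{T1}
Assume $(V_0)$-$(V_1)$ and $(f_1)$-$(f_2)$. Then \eqref{SP} has infinitely many
positive, infinitely many negative and infinitely many sign-changing solutions.

More precisely, fix an integer $j\ge0$. For every large $\la$ there are a
solution $u_\la$ and points $y_1,\dots,y_n$ with signs $\si_1,\dots,\si_n$,
exactly $j$ of them negative, such that, as $\la\to\infty$,
\begin{itemize}
\item[\rm(1)] $n\to\infty$, and $|y_i-y_k|\ge8L/\sqrt\la$ for $i\ne k$;
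\item[\rm(2)] $\max_i\|\si_ia_{\si_i}^{-1}u_\la(y_i+\cdot/\sqrt\la)
-U_{\si_i}\|_{H^1(B_L)}\to0$, and $|u_\la|\le\la^{-2}$ outside the balls
$B_{L/\sqrt\la}(y_i)$;
\item[\rm(3)] $V+\phi\ge(1-o(1))\la$ in $\R^3$, and $V+\phi=(1+o(1))\la$ at the
points $y_i$.
\end{itemize}
The solution $u_\la$ is positive if $j=0$ and changes sign if $j\ge1$.
\end{theorem}

\begin{remark}
The theorem covers $f(u)=b_+u_+^{p_+-1}-b_-u_-^{p_--1}$ for all $b_\pm>0$ and
$p_\pm\in(3,6)$, and allows logarithmic factors and lower order terms of either
parity. Condition $(V_1)$ holds for all these $f$ if $V$ is a positive definite
quadratic form plus a bounded Lipschitz function. If $p<4$, then $P$ may grow
like $e^{|x|^2}$ and $Q$ may be any bounded continuous function. No sign
condition on $2V+\na V\cdot x$ is needed.
\end{remark}

The second result shows that the bounds $p_\pm>3$ and $\gamma<2/(p-2)$ reflect
the behavior of the system. In it, $E$ is the energy space of Section 2.

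\begin{theorem}\label{T2}
Let $V(x)=(1+|x|^2)^{m/2}$ and $f(u)=|u|^{p-2}u$, with $m>0$ and $2<p<6$.
\begin{itemize}
\item[\rm(1)] If $p\le3$, then \eqref{SP} has no nontrivial solution in $E$.
\item[\rm(2)] If $p>3$ and $m(p-4)<2(p-2)$, then the set of positive solutions
in $E$ is infinite and unbounded in $L^\infty(\R^3)$.
\item[\rm(3)] If $m(p-4)>2(p-2)$, then this set is bounded in $L^\infty(\R^3)$
and compact in $E$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (1) is Ruiz's argument \cite{Ru} and is included to complete the picture.
Part (2) is caused by the Poisson term: without it, all positive solutions for
these potentials are radially decreasing \cite{LN}. We do not decide the
borderline case $m(p-4)=2(p-2)$. We also do not know whether oddness can be
dropped for sign-changing solutions when $V$ is as steep as in (3).
\end{remark}

We describe the idea for a pure power. Where $V+\phi$ is close to a large number
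$\la$, the first equation has peaks of width $\la^{-1/2}$ and height
$\la^{1/(p-2)}$. The potential created by one peak is of order $\la^{2/(p-2)-1}$,
which is negligible against $\la$ exactly when $p>3$. Many peaks together,
however, can fill the trap up to the level $\la$. This takes a mean charge
density $\Delta V$, and leaves room between the peaks if
$\Delta V\ll\la^{2/(p-2)}$.

We find such states by maximizing the energy over the amplitudes of the peaks
and minimizing over everything else, including the number of positive peaks.
The main difficulty is that the total Coulomb interaction is as large as the
local energy, and it is convex in the amplitudes. We show that the energy is
nevertheless concave in the squared amplitudes, uniformly in the number of
peaks. The condition for this turns out to be $p>3$ once more. Concavity lets us
remove, insert or move one peak with a very small error, and these three
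operations show that the inequality constraints are inactive at the minimum.

Some ingredients have earlier sources. The balance between a potential well and
Coulomb repulsion appears in \cite{RV}. Local Nehari constraints and the
comparison of $n$ with $n+1$ peaks were used by Cerami, Passaseo and Solimini
\cite{CPS}; for the latter see also Ao and Wei \cite{AW}. Lemma \ref{vac} adapts
an argument of Lieb on the separation of point charges, reported in \cite{RS}.

Section 2 introduces the rescaled problem and its limit. Theorem \ref{T1} is
proved in Section 3 and Theorem \ref{T2} in Section 4.

\section{Preliminaries and functional setting}

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_s$ and $\|\cdot\|$ are the norms of $L^s(\R^3)$ and
$H^1(\R^3)$; $B_r=B_r(0)$; $\avg_S$ is the mean value over a sphere $S$.
\item $c,C$ are positive constants independent of $\la$, and $o(1)$ tends to $0$
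as $\la\to\infty$. Both are uniform in all points, indices and configurations
that occur.
\end{itemize}
Let $E=\{u\in H^1(\R^3):\int Vu^2<\infty\}$, with
$\|u\|_E^2=\int(|\na u|^2+Vu^2)$. By $(V_0)$, $E$ is compactly embedded in
$L^s(\R^3)$ for $2\le s<6$. Put
\[
\phi_u(x)=\int\frac{u^2(y)}{4\pi|x-y|}\,dy,\qquad
D(g,h)=\iint\frac{g(x)h(y)}{4\pi|x-y|}\,dx\,dy.
\]
A solution of \eqref{SP} is a weak solution $u\in E$ of the first equation with
$\phi=\phi_u$. H\"older's inequality and Newton's theorem give
\begin{gather}
0\le\phi_u\le C(\|u\|_2^2+\|u\|_6^2),\label{sup}\\
\phi_u(x)-\avg_{\partial B_r(x)}\phi_u
=\frac1{4\pi}\int_{B_r(x)}\Big(\frac1{|x-y|}-\frac1r\Big)u^2(y)\,dy.\label{newton}
\end{gather}

The limit functionals are $J_\si(u)=\frac12\|u\|^2-\frac1{p_\si}\int u_+^{p_\si}$.
We set $e_\si=J_\si(U_\si)=\max_{\tau>0}J_\si(\tau U_\si)$, and recall that
$U_\si+|\na U_\si|\le Ce^{-|x|}$. The Nehari and Poho\v zaev identities give
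$\int U_\si^2=\frac{6-p_\si}{2p_\si}\int U_\si^{p_\si}$. Hence
\begin{equation}\label{key}
(p_\si-2)\int U_\si^{p_\si}-2\int U_\si^2
=\frac{(p_\si-3)(p_\si+2)}{p_\si}\int U_\si^{p_\si}>0.
\end{equation}

\begin{lemma}\label{lim}
There are $R,\eta_0>0$ and $Y_{\si,l}\in C_0^\infty(B_R)$, $0\le l\le3$, such that
\begin{itemize}
\item[\rm(1)] $\int Y_{\si,0}U_\si>0$, $\int Y_{\si,l}U_\si=0$ for $l\ge1$, and
the matrix $(\int Y_{\si,l}\partial_kU_\si)_{1\le l,k\le3}$ is invertible;
\item[\rm(2)] $J_\si(U_\si+w)\ge e_\si+c\|w\|^2$ if $w\in H^1(\R^3)$,
$\|w\|_{p_\si}\le\eta_0$ and $\int wY_{\si,l}=0$ for all $l$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $\si$. Let $Z_0=U^{p-1}$ and $Z_l=U^{p-2}\partial_lU$. By the
nondegeneracy of $U$ (\cite{Kw}, \cite[Lemma 8.6]{AM}), the form $J''(U)$ is
coercive on $\{w:\int wZ_l=0,\ 0\le l\le3\}$. Thus
$J''(U)[w,w]+C\sum_l(\int wZ_l)^2\ge c\|w\|^2$ for all $w$. This persists, with
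a smaller $c$, if $Z_l$ is replaced by its product $Y_l$ with a radial cut-off
function of large radius. Then (1) holds by symmetry. Since $p>3$, the remainder
in the second order Taylor expansion of $J$ at $U$ is at most
$C\int(U+|w|)^{p-3}|w|^3\le C\|w\|_p\|w\|^2$, and (2) follows.
\end{proof}

The substitution $u(x)=\la v(\sqrt\la\,x)$ turns \eqref{SP} into
\begin{equation}\label{resc}
-\Delta v+V_\la v+\phi_vv=f_\la(v),\qquad
V_\la(x)=\frac{V(x/\sqrt\la)}{\la},\quad f_\la(s)=\frac{f(\la s)}{\la^2}.
\end{equation}
Let $E_\la$ be the corresponding energy space, and write $W[v]=V_\la+\phi_v$. Put
\[
\alpha_\si=a_\si/\la,\qquad \e_\si=\alpha_\si^2,\qquad
\e=\max\e_\pm,\qquad \underline\e=\min\e_\pm,\qquad \delta=\la^{-3}.
\]
By $(f_2)$, $a_\si=\la^{1/(p_\si-2)+o(1)}$, so that
$\e_\si=\la^{2/(p_\si-2)-2+o(1)}$. As $3<p_\si<6$, there is $\nu>0$ with
\begin{equation}\label{eps}
\la^{-3/2}\le\underline\e\le\e\le\la^{-\nu}\qquad\text{for large }\la.
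\end{equation}

\begin{lemma}\label{pot}
If $V_\la(y)\le2$, then
\begin{itemize}
\item[\rm(1)] $V_\la=V_\la(y)+o(1)$ on $B_{30L}(y)$;
\item[\rm(2)] $\avg_{\partial B_{24L}(x)}V_\la-V_\la(x)\le o(1)\,\underline\e/L$
for $x\in B_{2L}(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale $P$ and $Q$ like $V$. Then $|Q_\la|\le C/\la$, and on $\{P_\la\le3\}$ we
have $|\na P_\la|\le C\la^{\beta-3/2}$ and $\Delta P_\la\le C\la^{\gamma-2}$.
Since $\beta<3/2$, the ball $B_{30L}(y)$ lies in $\{P_\la\le3\}$ and (1) holds.
In (2), $P_\la$ contributes at most $C\la^{\gamma-2}L^2$. The contribution of
$Q_\la$ is at most $C\la^{-1}$ if $p<4$, and at most $CL\la^{-3/2}$ if
$4\le p<6$. Each of these is smaller than
$\underline\e=\la^{2/(p-2)-2+o(1)}$ by a power of $\la$.
\end{proof}

Near a peak of sign $\si$ we shall cut off the nonlinearity on the opposite
side. Fix a smooth $\vartheta:\R\to[0,1]$ equal to $1$ on $(-\infty,2]$ and to
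$0$ on $[3,\infty)$, and define
\[
f_\si(s)=\vartheta(-\si s/\delta)f_\la(s),\qquad F_\si(s)=\int_0^sf_\si,\qquad
g_\si(s)=\frac{f_\si(\si\alpha_\si s)}{\si\alpha_\si}.
\]
Thus $f_\si(s)=f_\la(s)$ when $\si s\ge-2\delta$. Fix $q\in(p,6)$.

\begin{lemma}\label{non}
For large $\la$,
\begin{itemize}
\item[\rm(1)] $|f_\si(s)|\le\frac14(\inf V_\la)|s|\le\frac14|s|$ if
$\si s\le2\delta$;
\item[\rm(2)] $|g_\si'(s)-(p_\si-1)s_+^{p_\si-2}|\le o(1)(1+|s|^{q-2})$ for all
$s\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\la\delta\to0$, $(f_1)$ gives $f_\si'(s)=o(1/\la)$ for $\si s\le2\delta$.
This proves (1), and (2) for $s\le0$. For $s>0$ we have
$g_\si(s)=f(\si a_\si s)/f(\si a_\si)$. Given a small $\kappa>0$, choose $t_0$
such that $|tf'(t)/f(t)-p_\si+1|\le\kappa$ for $\si t\ge t_0$. If
$a_\si s\le t_0$, then $s=o(1)$ and $g_\si'(s)=O(1/\la)$. Otherwise $g_\si(s)$
lies between the numbers $s^{p_\si-1\pm\kappa}$, and
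$|sg_\si'(s)/g_\si(s)-p_\si+1|\le\kappa$. Letting $\la\to\infty$ and then
$\kappa\to0$ proves (2).
\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix $j\ge0$. A small number $\eta\in(0,\frac14)$ will be fixed in Lemma
\ref{conc}. Constants may depend on $j$ but not on $\eta$, and $\la$ is always
large in terms of $j$ and $\eta$.

\subsection{Peaks and configurations}

Choose smooth radial functions $\xi,\omega,\theta,\chi:\R^3\to[0,1]$, with
gradients bounded by $1$, such that $\xi^2+\omega^2+\theta^2=1$ and
\begin{gather*}
\xi=1\text{ on }B_L,\quad \xi=0\text{ off }B_{2L},\qquad
\chi=1\text{ on }B_{2L},\quad \chi=0\text{ off }B_{3L},\\
\theta=0\text{ on }B_{3L},\quad \theta=1\text{ off }B_{4L}.
\end{gather*}

\begin{definition}
A \emph{profile} of sign $\si$ is a function $z\in H^1(\R^3)$ which vanishes off
$B_{2L}$ and satisfies $\alpha_\si|z|\le\delta$ off $B_L$, together with
\begin{equation}\label{prof}
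\|z-U_\si\|_{H^1(B_L)}\le\eta,\qquad \int(z-U_\si)Y_{\si,l}=0\quad(0\le l\le3).
\end{equation}
The function $b=\si\alpha_\si z(\cdot-y)$ is then a \emph{peak} of sign $\si$
centered at $y$. The profile $\xi U_\si$ and its peaks are called \emph{model}
ones.
\end{definition}

By \eqref{eps} and the Sobolev inequality on $B_L$, every profile satisfies
\begin{equation}\label{close}
\|z-U_\si\|_s\le C\eta+o(1),\qquad 2\le s\le6.
\end{equation}
For a peak $b$, a continuous function $W$ and $|s|\le\eta$, put
$b^s=\sqrt{1+s}\,b$, $\langle W\rangle_b=\int Wb^2/\int b^2$ and
\[
H(b^s,W)=\frac12\int\big(|\na b^s|^2+W(b^s)^2\big)
+\frac14D\big((b^s)^2,(b^s)^2\big)-\int F_\si(b^s).
\]
By \eqref{sup}, the second term is $O(\e_\si^2)$. Lemma \ref{non}(2) therefore
gives
\[
\e_\si^{-1}H(b^s,W)=J_\si(\sqrt{1+s}\,z)
+\tfrac{1+s}2\big(\langle W\rangle_b-1\big)\|z\|_2^2+o(1).
\]
For small $\eta$, Lemma \ref{lim} yields
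\begin{equation}\label{low}
\e_\si^{-1}H(b,W)\ge e_\si+c\|z-U_\si\|^2
+\tfrac12\big(\langle W\rangle_b-1\big)\|z\|_2^2-o(1).
\end{equation}
For a model peak and all $|s|\le\eta$,
\begin{equation}\label{up}
\e_\si^{-1}H(b^s,W)\le e_\si
+\tfrac{1+s}2\big(\langle W\rangle_b-1\big)\|z\|_2^2+o(1).
\end{equation}

\begin{definition}
A \emph{configuration} $(\x,v)$ consists of $n\ge0$ centers $x_1,\dots,x_n$ with
signs $\si_i$, and of a function $v\in E_\la$, such that
\begin{itemize}
\item[(a)] $V_\la(x_i)\le2$, and $|x_i-x_k|\ge8L$ for $i\ne k$;
\item[(b)] $|v|\le\delta$ a.e.\ outside $\bigcup_iB_L(x_i)$;
\item[(c)] $b_i:=\xi(\cdot-x_i)v$ is a peak of sign $\si_i$ centered at $x_i$,
for each $i$.
\end{itemize}
\end{definition}

We denote the profile of $b_i$ by $z_i$, and write $\e_i,\alpha_i,U_i,p_i,e_i$
for $\e_{\si_i},\alpha_{\si_i}$, and so on. The energy attached to a
configuration is
\[
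I(u)=\frac12\int\big(|\na u|^2+V_\la u^2\big)+\frac14D(u^2,u^2)-\int F(x,u),
\qquad u\in E_\la.
\]
Here $F(x,\cdot)=F_-$ on the balls $B_{4L}(x_i)$ with $\si_i=-$, and
$F(x,\cdot)=F_+$ elsewhere. We put $f(x,s)=\partial_sF(x,s)$. Since $F_+=F_-$ on
$[-2\delta,2\delta]$, the dependence of $F$ on the centers has no effect in any
of the operations below. With $\chi_i=\chi(\cdot-x_i)$, we vary the amplitudes by
setting
\[
v^t=\Big(1+\sum_it_i\chi_i\Big)^{1/2}v,\qquad t\in[-\eta,\eta]^n.
\]

\begin{lemma}\label{cut}
Let $(\x,v)$ be a configuration.
\begin{itemize}
\item[\rm(1)] The function $r_i=\theta(\cdot-x_i)v$, with the centers $x_k$,
$k\ne i$, is a configuration, and
\[
I(v^t)\ge I(r_i^t)+H(b_i^{t_i},W[r_i^t])-\la^{-5}.
\]
Here $r_i^t$ does not depend on $t_i$.
\item[\rm(2)] Let $b$ be a peak centered at a point $y$ with $V_\la(y)\le2$ and
$|y-x_k|\ge8L$ for all $k$. Then $\tilde v=\theta(\cdot-y)v+b$, with the
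additional center $y$, is a configuration, and
\[
I(\tilde v^{(t,s)})\le I(v^t)+H(b^s,W[v^t])+\la^{-5}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Conditions (a)-(c) are immediate. We use the identity
\begin{equation}\label{ims}
\int|\na u|^2=\sum_\varphi\int|\na(\varphi u)|^2-\int u^2\sum_\varphi|\na\varphi|^2,
\end{equation}
valid for finitely many Lipschitz functions with $\sum\varphi^2=1$. In (1), apply
it to $v^t$ and to $\xi,\omega,\theta$ centered at $x_i$. The three pieces are
$b_i^{t_i}$, a piece supported in the annulus $L\le|x-x_i|\le4L$, and $r_i^t$.
Their squares add up to $(v^t)^2$. The quadratic and Coulomb terms involving the
middle piece are nonnegative, and we drop them. The last term of \eqref{ims} and
the discrepancy in $\int F$ come from the annulus, where $|v^t|\le2\delta$. They
are $O(\delta^2L^3)=o(\la^{-5})$.

In (2), $|v^t|\le2\delta$ on $B_{4L}(y)$, so the same computation gives
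$I(\theta(\cdot-y)v^t)\le I(v^t)+\la^{-5}$. Moreover
$\tilde v^{(t,s)}=\theta(\cdot-y)v^t+b^s$, the two terms have disjoint supports,
and $W[\theta(\cdot-y)v^t]\le W[v^t]$.
\end{proof}

\subsection{The minimax problem}

Let $\A_j$ be the set of configurations with exactly $j$ negative centers and
any number $n_+\ge0$ of positive ones. On $\A_j$ we consider
\[
\M(\x,v)=\max_{t\in[-\eta,\eta]^n}I(v^t)-n_+\e_+e_+.
\]

\begin{lemma}\label{ex}
$\M$ attains its minimum on $\A_j$, and every minimizer has $n_+\ge1$.
\end{lemma}

\begin{proof}
On $B_{CL}$ we have $V_\la=o(1)$, so sums of $j$ negative model peaks near the
origin show that $\A_j\ne\emptyset$. For fixed $\la$, (a) bounds $n$ and confines
the centers to a compact set. By (b), (c) and Lemma \ref{non},
\[
I(v)\ge\tfrac14\int(|\na v|^2+V_\la v^2)-Cn\e.
\]
Along a subsequence of a minimizing sequence, therefore, the number and signs of
the centers are constant, the centers converge, and the functions converge weakly
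in $E_\la$ and strongly in $L^s$, $2\le s<6$. Conditions (a)-(c) pass to the
limit. For each $t$ the quantity $I(v^t)$ is lower semicontinuous, hence so is
$\M$, and the limit is a minimizer.

Suppose that a minimizer has $n_+=0$, and replace $v$ by $w=\sum_ib_i$. The
discarded part $(1-\sum_i\xi^2(\cdot-x_i))^{1/2}v^t$ is bounded by $2\delta$, so
its energy is nonnegative by Lemma \ref{non}(1). As in Lemma \ref{cut}, we get
$I(w^t)\le I(v^t)+j\la^{-5}$. By \eqref{sup}, $\phi_{w^t}=o(1)$. There is a point
$y\in B_{CL}$ at distance at least $8L$ from the $j$ centers, and $W[w^t]=o(1)$
on $B_{2L}(y)$. By Lemma \ref{cut}(2) and \eqref{up}, inserting a positive model
peak at $y$ lowers $\M$ by at least $c\e_+$. Since $j\la^{-5}=o(\e_+)$, this
contradicts minimality.
\end{proof}

From now on $(\x,v)$ is a minimizer. We write
\[
\Phi(t)=I(v^t),\qquad \rho_i=\chi_iv^2,\qquad
|h|_*^2=\sum_i\e_ih_i^2\quad(h\in\R^n).
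\]
Note that $c\e_i\le\int\rho_i\le C\e_i$. If $|y-y'|\ge8L$, we shall often use
that
\begin{equation}\label{dist}
\tfrac14|y-y'|\le|x-x'|\le2|y-y'|\qquad\text{for }x\in B_{3L}(y),\ x'\in B_{3L}(y').
\end{equation}

\begin{lemma}\label{sums}\leavevmode
\begin{itemize}
\item[\rm(1)] If $\si_i=+$, then
$\sum_{k\ne i}D(\rho_i,\rho_k)\le\e_+\big(\int U_+^2+C\eta+o(1)\big)$.
\item[\rm(2)] Let $\rho\ge0$ vanish off $B_{3L}(y)$, and let
$K=\{k:|x_k-y|\ge8L\}$. Then
\[
\sum_{k\in K}|h_k|D(\rho,\rho_k)\le C\e^{1/4}\|\rho\|_1|h|_*.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) By minimality, $\max_tI(r_i^t)\ge\max\Phi-\e_+e_+$. Take a maximum point $t$
of the left side, with $t_i=0$. Lemma \ref{cut}(1) gives
$H(b_i,W[r_i^t])\le\e_+e_++\la^{-5}$, so that
$\langle W[r_i^t]\rangle_{b_i}\le1+o(1)$ by \eqref{low}. Since
$(r_i^t)^2\ge(1-\eta)\sum_{k\ne i}\rho_k$, it follows that
\[
\sum_{k\ne i}D(b_i^2,\rho_k)\le\frac{1+o(1)}{1-\eta}\int b_i^2.
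\]
The function $\rho_i-b_i^2$ is nonnegative and has integral at most $\la^{-5}$.
By \eqref{dist}, $D(\rho_i,\rho_k)=(1+o(1))D(b_i^2,\rho_k)$. Now use
\eqref{close}.

(2) By (1) and \eqref{dist}, $\sum_{k\ne i}\e_k/|x_i-x_k|\le C$ for every
positive center $x_i$. Let $x_i$ be the positive center nearest to $y$. Then
$|x_i-x_k|\le2|y-x_k|$ for every positive center $x_k$. The index $i$ and the
negative centers account for at most $j+1$ further terms, so
$\sum_{k\in K}\e_k/|y-x_k|\le C$. By (a), the sum of $|y-x_k|^{-2}$ over those
$k\in K$ with $|y-x_k|\le\e^{-1/2}$ is at most $C\e^{-1/2}$. Hence
\[
\sum_{k\in K}\frac{\e_k}{|y-x_k|^2}
\le C\e\cdot\e^{-1/2}+\e^{1/2}\sum_{k\in K}\frac{\e_k}{|y-x_k|}\le C\e^{1/2}.
\]
As $D(\rho,\rho_k)\le C\|\rho\|_1\e_k/|y-x_k|$, the Cauchy-Schwarz inequality
finishes the proof.
\end{proof}

\subsection{Concavity in the amplitudes}

\begin{lemma}\label{conc}
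If $\eta$ is small, then $\Phi$ has a unique maximum point $\bar t$ in
$[-\eta,\eta]^n$, and there is $c_0>0$, independent of $\la$, such that
\[
\Phi(t)\le\Phi(\bar t)-c_0|t-\bar t|_*^2\qquad\text{for }t\in[-\eta,\eta]^n.
\]
\end{lemma}

\begin{proof}
Let $\psi=1+\sum t_i\chi_i$. Then $(v^t)^2=\psi v^2$ and
\[
|\na v^t|^2=\psi|\na v|^2+v\na v\cdot\na\psi+\frac{v^2|\na\psi|^2}{4\psi}.
\]
Only the last term is not affine in $t$, and it is supported where
$|v|\le\delta$. Therefore
\[
\Phi''(t)[h,h]=\frac12\sum_{i,k}h_ih_kD(\rho_i,\rho_k)
-\frac14\sum_ih_i^2N_i+O(\la^{-5})\sum_ih_i^2,
\]
where
\[
N_i=\int\frac{\chi_i^2}{\psi^2}\Big(f_{\si_i}'(v^t)(v^t)^2-f_{\si_i}(v^t)v^t\Big)
=\e_i\Big((p_i-2)\int U_i^{p_i}+O(\eta)+o(1)\Big)
\]
by Lemma \ref{non}(2) and \eqref{close}.

In the Coulomb sum, the diagonal terms are $O(\e)|h|_*^2$ by \eqref{sup}. The
other terms containing a negative center are $O(\e^{3/4})|h|_*^2$ by Lemma
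\ref{sums}(2), since there are only $j$ such centers. For the remaining terms we
use $2h_ih_k\le h_i^2+h_k^2$ and Lemma \ref{sums}(1). The result is
\[
\Phi''(t)[h,h]\le-\frac14\sum_i\e_ih_i^2
\Big((p_i-2)\int U_i^{p_i}-2\int U_i^2-C\eta-o(1)\Big).
\]
By \eqref{key} we can fix $\eta$ so small that the right side is at most
$-2c_0|h|_*^2$. The lemma follows from Taylor's formula at a maximum point.
\end{proof}

Put $\bar v=v^{\bar t}$, $\bar W=W[\bar v]$ and $\bar W_i=W[r_i^{\bar t}]$. By
\eqref{sup},
\begin{equation}\label{Wi}
\bar W-C\e\le\bar W_i\le\bar W.
\end{equation}
We call $y$ a \emph{free point} for a configuration if $V_\la(y)\le2$ and $y$ is
at distance at least $8L$ from all its centers. The next lemma records what
minimality says about inserting, removing and replacing a peak.

\begin{lemma}\label{comp}\leavevmode
\begin{itemize}
\item[\rm(1)] If $b$ is a positive peak centered at a free point for $v$, then
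\[
\max_{|s|\le\eta}H(b^s,\bar W)\ge\e_+e_+-o(\e_+).
\]
\item[\rm(2)] If $\si_i=+$, then
$H(b_i,\bar W_i)+\frac{c_0}2\e_+\bar t_i^{\,2}\le\e_+e_++o(\e_+)$.
\item[\rm(3)] If $b$ is a peak of sign $\si_i$ centered at a free point for
$r_i$, then there is $s\in[-\eta,\eta]$ such that, for all $s'\in[-\eta,\eta]$,
\[
H(b_i^{s'},\bar W_i)+\tfrac{c_0}2\e_i(s'-\bar t_i)^2
\le H(b^s,\bar W_i)+C\e_i^2\e^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ be $v$ or $r_i$. Then $(r^t)^2-(r^{\bar t})^2=\sum(t_k-\bar t_k)\rho_k$,
the sum running over the centers of $r$. If $b$ is a peak of sign $\si$ centered
at a free point for $r$, Lemma \ref{sums}(2) gives
\begin{equation}\label{resp}
\begin{split}
\big|H(b^s,W[r^t])-H(b^s,W[r^{\bar t}])\big|
&\le C\e_\si\e^{1/4}|t-\bar t|_*\\
&\le\tfrac{c_0}4|t-\bar t|_*^2+C\e_\si^2\e^{1/2}.
\end{split}
\end{equation}
Note also that $\la^{-5}\le\e_\si^2\e^{1/2}$ by \eqref{eps}. Minimality and Lemma
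\ref{cut} give the following three inequalities.

For (1), there is $(t,s)$ with
\[
\Phi(\bar t)+\e_+e_+\le\Phi(t)+H(b^s,W[v^t])+\la^{-5}.
\]
For (2), there is $t$ with $t_i=0$ and
\[
\Phi(\bar t)-\e_+e_+\le I(r_i^t)\le\Phi(t)-H(b_i,W[r_i^t])+\la^{-5}.
\]
For (3), remove $b_i$ and insert $b$. Let $s$ and $(t_k)_{k\ne i}$ maximize the
energy of the new configuration, which lies in $\A_j$. For any $s'$, set
$t_i=s'$. Then
\[
\Phi(\bar t)\le\Phi(t)-H(b_i^{s'},W[r_i^t])+H(b^s,W[r_i^t])+2\la^{-5}.
\]
In each case we bound $\Phi(t)$ by Lemma \ref{conc} and apply \eqref{resp}, once
or twice.
\end{proof}

\subsection{Shape and position of the peaks}

We first show that the best position for a peak is far from all the others. This
is where the bound on $\Delta P$ is used.

\begin{lemma}\label{vac}
Let $r$ be $v$ or $r_i$, let $z$ be a profile, and define
\[
\Psi(y)=\|z\|_2^{-2}\int W[r^{\bar t}](y+x)z^2(x)\,dx.
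\]
Then $\Psi$ attains its minimum, and the following hold.
\begin{itemize}
\item[\rm(1)] If $V_\la(y)\le2$ and $|y-x_k|\le9L$ for a center $x_k$ of $r$,
then $\min\Psi\le\Psi(y)-c\e_k/L$.
\item[\rm(2)] If $\min\Psi\le\frac32$, then every minimum point of $\Psi$ is a
free point for $r$.
\end{itemize}
\end{lemma}

\begin{proof}
$\Psi$ is continuous and coercive. In (1), let $x\in B_{2L}(y)$. Then
$B_L(x_k)\subset B_{12L}(x)$, and \eqref{newton} with Lemma \ref{pot}(2) gives
\[
\avg_{\partial B_{24L}(x)}W[r^{\bar t}]-W[r^{\bar t}](x)
\le o(1)\frac{\underline\e}L-\frac1{96\pi L}\int_{B_L(x_k)}\bar v^2
\le-\frac{c\e_k}L.
\]
Integrating against $z^2(x-y)$, we find
$\avg_{\partial B_{24L}(y)}\Psi\le\Psi(y)-c\e_k/L$, which proves (1).

In (2), let $y$ be a minimum point. Then $V_\la\le\frac32$ somewhere in
$B_{2L}(y)$, so $V_\la(y)\le2$ by Lemma \ref{pot}(1). By (1), no center of $r$
lies within distance $9L$ of $y$.
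\end{proof}

\begin{proposition}\label{loc}
Uniformly in $i$ and $k\ne i$,
\begin{itemize}
\item[\rm(1)] $\bar W\ge1-o(1)$ in $\R^3$;
\item[\rm(2)] $\|z_i-U_i\|=o(1)$, $\bar t_i=o(1)$, and $\bar W=1+o(1)$ on
$B_{2L}(x_i)$;
\item[\rm(3)] $V_\la(x_i)<2$ and $|x_i-x_k|>9L$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} If $V_\la(y)\le2$, then
\begin{equation}\label{osc}
\bar W(x')\le(1+o(1))\bar W(x)+o(1)\qquad\text{for }x,x'\in B_{2L}(y).
\end{equation}
For $V_\la$ this is Lemma \ref{pot}(1). The ball $B_{L^2}(y)$ meets at most
$CL^3$ of the balls $B_L(x_i)$. By \eqref{sup}, the charge inside it creates a
potential of at most $CL^3\e+C\delta^2L^6=o(1)$. For the charge outside it, the
Coulomb kernels at $x$ and $x'$ differ by a factor $1+O(1/L)$. This proves
\eqref{osc}.

\textbf{Step 2.} Consider $\Psi$ for $r=v$ and $z=\xi U_+$. If $\min\Psi\le1$,
then a minimum point is free for $v$ by Lemma \ref{vac}(2). Lemma \ref{comp}(1)
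and \eqref{up}, for the model peak at that point, give $\min\Psi\ge1-o(1)$. So
$\Psi\ge1-o(1)$ in any case. By \eqref{osc}, $\bar W(y)\ge1-o(1)$ if
$V_\la(y)\le2$, and elsewhere $\bar W>2$. This proves (1).

\textbf{Step 3.} We claim that, for every $i$,
\begin{equation}\label{one}
H(b_i,\bar W_i)+\tfrac{c_0}2\e_i\bar t_i^{\,2}\le\e_i(e_i+o(1)).
\end{equation}
Let us see first that this implies (2) for the index $i$. By \eqref{low} and
\eqref{one},
\[
c\|z_i-U_i\|^2+\tfrac12\big(\langle\bar W_i\rangle_{b_i}-1\big)\|z_i\|_2^2
+\tfrac{c_0}2\bar t_i^{\,2}\le o(1).
\]
The middle term is at least $-o(1)$ by (1) and \eqref{Wi}, so all three terms
tend to zero. Then \eqref{Wi} and \eqref{osc} give $\bar W=1+o(1)$ on
$B_{2L}(x_i)$.

If $\si_i=+$, then \eqref{one} is Lemma \ref{comp}(2). If $\si_i=-$, take a
positive center $x_k$, which exists by Lemma \ref{ex}, and consider $\Psi$ for
$r=r_i$ and $z=\xi U_-$. Since (2) holds for $k$, we have
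$\min\Psi\le\Psi(x_k)\le1+o(1)$. A minimum point is thus free for $r_i$. Apply
Lemma \ref{comp}(3), with $s'=0$, to the negative model peak at that point. By
\eqref{up} we obtain \eqref{one}.

\textbf{Step 4.} By (2), $V_\la(x_i)\le\bar W(x_i)<2$. Suppose that
$|x_i-x_k|\le9L$, and label the two centers so that $\e_i\le\e_k$. Consider
$\Psi$ for $r=r_i$ and $z=z_i$. Then $\Psi(x_i)=1+o(1)$. By Lemma \ref{vac}, a
minimum point $y$ is free for $r_i$ and $\Psi(y)\le\Psi(x_i)-c\e_k/L$. Let $b$ be
the translate of $b_i$ centered at $y$. Only the term containing the potential
changes in $H$ under translation. Hence Lemma \ref{comp}(3), with $s'=s$, gives
\[
0\le\frac{1+s}2\|b_i\|_2^2\big(\Psi(y)-\Psi(x_i)\big)+C\e_i^2\e^{1/2}
\le\e_i\e_k\Big(-\frac cL+C\e^{1/2}\Big).
\]
This is impossible for large $\la$, by \eqref{eps}.
\end{proof}

\subsection{Existence of infinitely many solutions}

\begin{proposition}\label{sol}
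The function $\bar v$ solves \eqref{resc}. It is positive if $j=0$.
\end{proposition}

\begin{proof}
Let $(\x(\tau),v(\tau))$, $0\le\tau\le\tau_0$, be a $C^1$ path in $\A_j$ starting
at the minimizer, and put $\Phi(\tau,t)=I(v(\tau)^t)$. Let $t(\tau)$ maximize
$\Phi(\tau,\cdot)$. By the uniqueness in Lemma \ref{conc}, $t(\tau)\to\bar t$ as
$\tau\to0$. By minimality,
$\Phi(\tau,t(\tau))\ge\Phi(0,\bar t)\ge\Phi(0,t(\tau))$. Since
$\partial_\tau\Phi$ is continuous, we conclude that
\begin{equation}\label{var}
\Big\langle I'(\bar v),\frac d{d\tau}v(\tau)^{\bar t}\Big|_{\tau=0}\Big\rangle\ge0.
\end{equation}
By Proposition \ref{loc}, the inequalities in (a) and in \eqref{prof} are strict.
We deal in turn with (b), with the equalities in \eqref{prof}, and with the
truncation of $f_\la$. Let $d(x)=\min_i|x-x_i|$.

\textbf{Step 1.} Let $0\le\varphi\in C_0^\infty(\{d>R\})$ and $\kappa>0$. With
the centers fixed, the path
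$v(\tau)=\big(1-\tau\varphi(\bar v^2+\kappa^2)^{-1/2}\big)v$ lies in $\A_j$ for
small $\tau\ge0$. So \eqref{var} gives
$\langle I'(\bar v),\varphi\bar v(\bar v^2+\kappa^2)^{-1/2}\rangle\le0$. Dropping
a nonnegative gradient term and letting $\kappa\to0$, we obtain
\begin{equation}\label{kato}
-\Delta|\bar v|+\bar W|\bar v|\le|f(x,\bar v)|\qquad\text{weakly in }\{d>R\}.
\end{equation}
On $B_{2L}(x_i)$ we have $|f(x,\bar v)|\le C(1+|\bar v/\alpha_i|^{q-2})|\bar v|$.
The coefficient is bounded in $L^{6/(q-2)}$ on unit balls, and $6/(q-2)>3/2$. The
local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} gives, for
$R+1\le|x-x_i|\le L$,
\[
\sup_{B_{1/2}(x)}|\bar v|\le C\|\bar v\|_{L^2(B_1(x))}
\le C\alpha_i\big(e^{-|x-x_i|}+o(1)\big).
\]
By Lemma \ref{non} and (b), there is therefore $R_1>R$, independent of $\la$,
such that $|\bar v|\le1$ and $|f(x,\bar v)|\le\frac14|\bar v|$ on $\{d\ge R_1\}$.
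Since $\bar W\ge\frac12$, \eqref{kato} shows that
$-\Delta|\bar v|+\frac14|\bar v|\le0$ in $\{d>R_1\}$.

The function $\Theta=\sum_ie^{(R_1+1-|x-x_i|)/2}$ is a supersolution of
$-\Delta+\frac14$, and $\Theta\ge1$ on $\{d\le R_1+1\}$. Testing with
$(|\bar v|-\Theta)_+$ on $\{d>R_1\}$, and using (a), we get
\begin{equation}\label{decay}
|\bar v|\le\Theta\le Ce^{-d/4}\qquad\text{on }\{d>R_1\}.
\end{equation}
As $e^{-L/4}=\la^{-4}$, it follows that $|v|\le\delta/2$ on $\{d\ge L-1\}$. Thus
(b) is not active.

\textbf{Step 2.} Put $Y_{il}=Y_{\si_i,l}(\cdot-x_i)$. If
$\varphi\in C_0^\infty(\R^3)$ and $\int\varphi Y_{il}=0$ for all $i,l$, then
$(\x,v+\tau\varphi)\in\A_j$ for small $|\tau|$. The factor
$(1+\sum\bar t_i\chi_i)^{1/2}$ is smooth, positive, and constant on each
$B_R(x_i)$. Hence \eqref{var} yields numbers $\mu_{il}$ with
\begin{equation}\label{mult}
-\Delta\bar v+\bar W\bar v-f(x,\bar v)=\sum_{i,l}\mu_{il}Y_{il}
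\qquad\text{in }\R^3.
\end{equation}
Since $f$ is subcritical, $\bar v$ and $v$ belong to $H^2_{\rm loc}$.

By Proposition \ref{loc}(2), $\bar t$ is an interior maximum point. So
$\partial_{t_i}\Phi(\bar t)=0$, which by \eqref{mult} means
$\sum_l\mu_{il}\int Y_{il}v=0$. By \eqref{prof} and Lemma \ref{lim}(1), we get
$\mu_{i0}=0$.

Next fix $i$, a vector $a\in\R^3$, and $\varphi\in C_0^\infty(B_{R+2}(x_i))$ with
$\varphi=1$ on $B_{R+1}(x_i)$. Keep the other centers fixed and put
\[
x_i(\tau)=x_i+\tau a,\qquad v(\tau)=v+\varphi\,\big(v(\cdot-\tau a)-v\big).
\]
This $C^1$ path preserves the equalities in \eqref{prof}, and so lies in $\A_j$
for small $|\tau|$. The right side of \eqref{mult} is supported in the balls
$B_R(x_k)$. The derivative in \eqref{var} equals
$-\sqrt{1+\bar t_i}\,a\cdot\na v$ on $B_R(x_i)$ and vanishes on the other balls.
Therefore
\[
\sum_{l=1}^3\mu_{il}\int Y_{\si_i,l}\,a\cdot\na z_i=0\qquad\text{for all }a.
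\]
Since $\|z_i-U_i\|=o(1)$, Lemma \ref{lim}(1) shows that all $\mu_{il}$ vanish.

\textbf{Step 3.} The function $(-\si_i\bar v-2\delta)_+$ vanishes on
$B_{2L}(x_i)\setminus B_L(x_i)$, so its restriction to $B_{2L}(x_i)$ is a test
function in \eqref{mult}. Where it is positive,
$|f(x,\bar v)|\le\frac14|\bar v|$ by Lemma \ref{non}(1), while
$\bar W\ge\frac12$. Hence it is zero, that is, $\si_i\bar v\ge-2\delta$ on
$B_L(x_i)$. Outside these balls $|\bar v|\le\delta$. Thus
$f(x,\bar v)=f_\la(\bar v)$ everywhere, and $\bar v$ solves \eqref{resc}.

If $j=0$, then $f(x,\cdot)=f_+$ everywhere, and testing with $\bar v_-$ gives
$\bar v\ge0$ in the same way. The strong maximum principle gives $\bar v>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Let $u_\la(x)=\la\bar v(\sqrt\la\,x)$ and $y_i=x_i/\sqrt\la$. By Proposition
\ref{sol}, $u_\la$ solves \eqref{SP}. Properties (2) and (3), and the separation
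in (1), follow from Proposition \ref{loc} and \eqref{decay}. Since $V_\la(0)\to0$,
Proposition \ref{loc}(1) gives $\phi_{\bar v}(0)\ge1-o(1)$. On the other hand,
\eqref{sup}, \eqref{close} and \eqref{decay} give $\phi_{\bar v}\le Cn\e$. So
$n\ge c/\e\to\infty$.

The solution is positive if $j=0$. If $j\ge1$ it has peaks of both signs, and so
changes sign. Since $\|u_\la\|_\infty\ge ca_+\to\infty$, each $j$ gives infinitely
many different solutions. Negative solutions are obtained by applying the case
$j=0$ to the nonlinearity $-f(-t)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Here $V=(1+|x|^2)^{m/2}\ge1$ and $f(u)=|u|^{p-2}u$.

\begin{proof}[\bf Proof of Theorem \ref{T2}, parts (1) and (2)]
Let $u\in E$ be a solution. Testing the Poisson equation with $|u|$ gives
$2\int|u|^3\le\int(|\na u|^2+\phi_uu^2)$. If $2<p\le3$, the first equation yields
\[
2\int|u|^3+\int u^2\le\int|u|^p\le\int(u^2+|u|^3),
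\]
so $u=0$. For (2), note that $|\na V|\le mV$ and $\Delta V\le CV^{1-2/m}$. The
inequality $1-\frac2m<\frac2{p-2}$ is equivalent to $m(p-4)<2(p-2)$. Hence
$(V_1)$ holds and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}, part (3)]
Now $p>4$, $m>4$ and
\begin{equation}\label{steep}
\frac2{p-2}+\frac2m<1.
\end{equation}
Let $u\in E$ be a positive solution. By elliptic regularity, $u\in C^2$ and
$u\to0$ at infinity. Put $M=\max u=u(x_0)$, $\Lambda=M^{p-2}$ and
$\ell=(2\Lambda)^{1/m}$. The equation at $x_0$ gives $\Lambda\ge V(x_0)\ge1$.

\textbf{Step 1.} For $|x|\ge\ell$ we have $V\ge2\Lambda$, so $-\Delta u+u\le0$
there. By comparison,
\begin{equation}\label{tail}
u(x)\le M\min\{1,e^{\ell-|x|}\}.
\end{equation}
Consequently $\phi_u\le CM^2\ell^2$ and $|\na\phi_u|\le CM^2\ell$. By
\eqref{steep}, as $M\to\infty$,
\begin{equation}\label{weak}
\|\phi_u\|_\infty=o(\Lambda),\qquad\|\na\phi_u\|_\infty=o(\ell^{m-1}).
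\end{equation}

\textbf{Step 2.} We show that $|x_0|=o(\ell)$ as $M\to\infty$. Fix $\kappa>0$ and
a unit vector $e$. For $s\ge\kappa\ell$ let $\Sigma_s=\{x\cdot e>s\}$, and let
$x^s$ be the reflection of $x$ in $\partial\Sigma_s$. For $x\in\Sigma_s$ we have
$|x|^2-|x^s|^2=4s(x\cdot e-s)$ and $|x|\ge s$, whence
\[
V(x)-V(x^s)\ge cs^{m-1}(x\cdot e-s).
\]
Also $|\phi_u(x)-\phi_u(x^s)|\le2\|\na\phi_u\|_\infty(x\cdot e-s)$. By
\eqref{weak}, if $M$ is large in terms of $\kappa$, then $W=V+\phi_u$ satisfies
$W(x)>W(x^s)$ in $\Sigma_s$ for all $s\ge\kappa\ell$.

We can now move planes \cite{GNN,LN}, treating $W$ as a given potential. The
function $w_s(x)=u(x^s)-u(x)$ satisfies
\[
-\Delta w_s+\big(W(x^s)-c_s(x)\big)w_s=\big(W(x)-W(x^s)\big)u>0
\qquad\text{in }\Sigma_s,
\]
where $c_s$ is bounded, and $c_s\le(p-1)u^{p-2}$ wherever $w_s<0$. Choose $r$
with $(p-1)u^{p-2}<1$ off $B_r$. Since $W\ge1$ and $w_s\to0$ at infinity, a
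negative minimum of $w_s$ can occur only in $B_r$. In particular $w_s\ge0$ for
large $s$. Whenever $w_s\ge0$, the strong maximum principle and Hopf's lemma give
$w_s>0$ in $\Sigma_s$ and $\partial_eu<0$ on $\partial\Sigma_s$. By compactness
of $\overline{B_r}$, the inequality $w_s\ge0$ then persists for nearby $s$. It
therefore holds for all $s\ge\kappa\ell$, and $\partial_eu<0$ on
$\{x\cdot e\ge\kappa\ell\}$. As $e$ is arbitrary, $|x_0|<\kappa\ell$.

\textbf{Step 3.} Suppose that $M\to\infty$ along a sequence of positive
solutions. By Step 2 and \eqref{weak},
$\Lambda^{-1}W(x_0+\cdot/\sqrt\Lambda)\to0$ locally uniformly. A subsequence of
$M^{-1}u(x_0+\cdot/\sqrt\Lambda)$ thus converges locally to a solution of
$-\Delta w=w^{p-1}$ in $\R^3$ with $0\le w\le w(0)=1$. By the theorem of Gidas
and Spruck \cite{GS}, no such solution exists for $2<p<6$. So $M$ is bounded.

By \eqref{tail}, $\|u\|_E^2\le\int u^p\le C$. The compact embedding of $E$ and
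the equation show that every sequence of positive solutions has a subsequence
converging in $E$ to a nonnegative solution. The limit is nonzero because
$\|u\|_E^2\le C\|u\|_E^p$, and it is positive by the strong maximum principle.
\end{proof}

\end{document}
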